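\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Stokes fluids interacting with closed Willmore membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed membrane with Willmore bending energy that is carried by a three-dimensional Stokes flow. The viscosities inside and outside may differ, and the total area is either fixed or governed by an elastic law. We construct a global weak solution for every initial surface with energy below $8\pi$. No symmetry, graph structure or closeness to an equilibrium is required. The membrane stays embedded, the bending force contains no defect measure, and the energy inequality holds. The membrane itself does not dissipate. The compactness of its curvature is obtained from the viscosity of the fluid, by means of a solenoidal extension of test functions.
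\end{abstract}

\subjclass[2020]{74F10, 76D07, 35R35, 53E40, 49Q20}
\keywords{Vesicles, Willmore energy, Stokes equations, weak solution, moving boundary}
\maketitle
\tableofcontents

\section{Introduction}

A closed surface that resists bending and is suspended in a viscous fluid is the basic model of a lipid vesicle \cite{Ca,He}. Such a surface has no reference configuration, and it may undergo large deformations. Its energy is not convex and controls the curvature only in $L^2$, while the elastic force is quadratic in the curvature. Weak convergence in the energy space is therefore not enough to construct solutions.

In this paper we prove that the coupled system has a global weak solution whenever the initial energy is less than twice the bending energy of a round sphere. The argument rests on an observation that Breit and Schwarzacher \cite{BrSc} used for heat-conducting gases in Koiter shells: a viscous fluid forces compactness, in the highest order norm, on a perfectly elastic structure attached to it.

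\subsection{State of art}
Weak solutions for a viscous fluid and an elastic shell were constructed by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LeRu} for a linearised energy. Muha and Schwarzacher \cite{MuSc} treated the nonlinear Koiter energy and found the additional regularity of the shell that is exploited in \cite{BrSc}. In these papers the shell moves in a prescribed direction over a fixed surface, and the solution exists until the geometry degenerates. Recent results on strong solutions, local in three dimensions \cite{BMSS} and global in two \cite{Liu}, concern the same kind of geometry.

For fluid membranes with a geometric bending energy, strong solutions exist for a short time. See Cheng, Coutand and Shkoller \cite{CCS}, and K\"ohne and Lengeler \cite{KoLe} for a viscous, locally incompressible membrane. For the latter model Lengeler \cite{Le} proved global existence near local minimisers. Global weak solutions are known for phase field models with a fixed interface thickness \cite{DLL}. The sharp interface model with a constraint on the total area, which we study here, is treated numerically in \cite{BNP}.

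Without a fluid, Kuwert and Sch\"atzle \cite{KuSc} proved that the Willmore flow of spheres with energy below $8\pi$ is global, and Rupp \cite{Ru} studied the flow with prescribed isoperimetric ratio. These flows dissipate the $L^2$-norm of the elastic force, a quantity that a fluid does not control. Generalised minimising movements for the Wasserstein distance are constructed in \cite{BKS}. We know of no earlier global existence result, away from equilibrium, for a sharp membrane with geometric bending energy moving freely in a three-dimensional fluid.

\subsection{The model}
The vesicle occupies a bounded set $E(t)\subset\R^3$ with boundary $\Sigma(t)$ and outer normal $\nu$. The mean curvature vector is $H\nu$, so that $H=-2$ on the unit sphere. The bending energy and the area are
\[
W(E)=\frac14\int_\Sigma H^2\dd\mathcal H^2,\qquad \A(E)=\mathcal H^2(\Sigma).
\]
Round spheres have $W=4\pi$. The viscosity $\mu_E$ equals $\mu_+>0$ in $E$ and $\mu_->0$ outside. Let $Du$ be the symmetric gradient of the velocity and $\mathbb T=2\mu_EDu-pI$ the stress. We look for a velocity that is continuous across $\Sigma(t)$, decays at infinity and satisfies
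\begin{align}
\Div\mathbb T=0,\quad \Div u&=0&&\text{in }\R^3\setminus\Sigma(t),\label{eq:1}\\
(\mathbb T_{\rm out}-\mathbb T_{\rm in})\nu&=\big(\tfrac12\Delta_\Sigma H+\tfrac12H|\nabla_\Sigma\nu|^2-\tfrac14H^3-\lambda H\big)\nu&&\text{on }\Sigma(t),\label{eq:2}\\
\text{normal velocity of }\Sigma(t)&=u\cdot\nu,\qquad E(0)=E^0.\label{eq:3}
\end{align}
The tension $\lambda=\lambda(t)$ is determined by one of two laws.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Elastic area.} A function $G\in C^1(0,\infty)$ with $G\ge0$ is given, and $\lambda=G'(\A(E))$. The total energy is $\E=W+G(\A)$. This includes $G=0$ and constant surface tension.
\item \emph{Fixed area.} We require $\A(E(t))=\A(E^0)$, and $\lambda$ is the Lagrange multiplier. The total energy is $\E=W$, and $E^0$ is assumed not to be a ball.
\end{enumerate}
The following is a short form of our result. The full statement is Theorem \ref{thm:main}.

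\begin{theorem}\label{thm:intro}
If $\E(E^0)<8\pi$, then \eqref{eq:1}--\eqref{eq:3} has a weak solution on $[0,\infty)$ under either law. For every $t$ the membrane $\Sigma(t)$ is a closed embedded surface and
\[
\E(E(t))+\int_0^t\int_{\R^3}2\mu_E|Du|^2\dd x\dd s\le\E(E^0).
\]
\end{theorem}

Schygulla \cite{Sch} showed that every isoperimetric ratio is attained by an embedded sphere with $W<8\pi$. So the theorem applies to vesicles of any reduced volume.

\subsection{Mathematical strategy}
The main task is to pass to the limit in the first variation of $W$. In \cite{MuSc,BrSc} a test function on the shell is extended to a solenoidal field in the fluid. The pressure then drops out, and the dissipation bounds the elastic force in a norm that is better than the one given by the energy. We use the same mechanism, but three of its ingredients have to be replaced.

First, a surface with square integrable curvature need not be a graph, even locally. We use the conformal charts of Bi and Zhou \cite{BiZh}, extend them to bi-Lipschitz coordinates of class $W^{2,2}$, and perform the solenoidal extension in these coordinates. The bound $8\pi$ guarantees, through the Li--Yau inequality \cite{LiYa}, that there is only one sheet in each chart.

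Second, the Willmore equation is critical, so the fractional difference quotients of \cite{MuSc,BrSc} leave error terms that we cannot absorb. We use Rivi\`ere's conservation laws \cite{Ri} instead. Versions with a right-hand side appear in \cite{Be,PaRi}; ours allows a force in $W^{-1,4/3}$. This gives compactness of the curvature away from finitely many points. The fluid then rules out any contribution from these points.

Third, the approximate solutions must obey the viscous bound at all length scales, so we do not regularise the fluid. We use minimising movements \cite{AGS} for the distance induced by the dissipation. A distance of this kind was used by Brenier, Otto and Seis \cite{BOS} to study coarsening, and minimising movements were introduced to fluid-structure interaction in \cite{BeKaSc}.

\subsection{Overview of the paper}
Section \ref{sec:2} contains the geometric tools, the solenoidal extension and the main theorem. In Section \ref{sec:3} we study a single membrane under a viscous load and prove the compactness of the bending force. The time-discrete solutions are constructed in Section \ref{sec:4}, and we pass to the limit in Section \ref{sec:5}.

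\section{Preliminaries}\label{sec:2}

Balls in $\R^3$ are denoted by $B_r(x)$, and discs in $\R^2$ centred at $0$ by $D_r$. Repeated indices are summed. Constants may depend on $\mu_\pm$.

\subsection{Surfaces with square integrable curvature}
Let $E\subset\R^3$ be a bounded set of finite perimeter and positive volume. We write $\sigma_E$ for the measure $\mathcal H^2$ on the reduced boundary $\partial^*E$, and set $\Sigma=\spt\sigma_E$, $\A(E)=\sigma_E(\R^3)$ and $P=I-\nu\otimes\nu$. We say that $E\in\M$ if there is $\mathbf H\in L^2(\sigma_E;\R^3)$ with
\[
\int P:\nabla v\dd\sigma_E=-\int\mathbf H\cdot v\dd\sigma_E\quad\text{for all }v\in C^1_c(\R^3;\R^3),\qquad W(E):=\frac14\int|\mathbf H|^2\dd\sigma_E<8\pi.
\]
For $V>0$ and $W_0<8\pi$ let $\M(V,W_0)=\{E\in\M:|E|=V,\ W(E)\le W_0\}$. Convergence of sets means convergence in $L^1$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
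\item\label{F1} (\cite{Si}, \cite[Appendix A]{KuSc}.) Let $\sigma$ be the weight of a compactly supported integral $2$-varifold with $\mathbf H\in L^2(\sigma)$. The density $\theta(x)=\lim_{r\to0}\sigma(B_r(x))/(\pi r^2)$ exists everywhere, and $1\le\theta\le W/(4\pi)$ on $\spt\sigma$. Blow-ups at a point subconverge to stationary integral cones. For $0<r\le R$,
\begin{equation}\label{eq:mono}
r^{-2}\sigma(B_r(x))\le c\Big(R^{-2}\sigma(B_R(x))+\int_{B_R(x)}|\mathbf H|^2\dd\sigma\Big).
\end{equation}
In particular $\sigma(B_r(x))\le cWr^2$.
\item\label{F2} (\cite{Al,Wh}.) Suppose that $E_n\to E$ in $L^1_{\rm loc}$, and that the masses and first variations of the varifolds of $\partial^*E_n$ are locally bounded, uniformly in $n$. Then a subsequence of these varifolds converges to an integral varifold. Up to an $\mathcal H^2$-null set, its multiplicity is odd exactly on $\partial^*E$. The functional $W$ is lower semicontinuous under this convergence.
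\item\label{F3} (\cite{AlAl}.) A stationary integral $1$-varifold in $\mathbb S^2$ consists of finitely many geodesic arcs.
\end{enumerate}

A \emph{$\delta$-chart of radius $\rho$} at $x\in\Sigma$ is a conformal map $f\in W^{2,2}(D_\rho;\R^3)$ with $f(0)=x$ and
\begin{gather*}
(1-\delta)|y-y'|\le|f(y)-f(y')|\le(1+\delta)|y-y'|,\qquad \|\nabla^2f\|_{L^2(D_\rho)}\le\delta,\\
\Sigma\cap B_{\rho/2}(x)\subset f(D_\rho)\subset\Sigma.
\end{gather*}
The next statement is the main theorem of \cite{BiZh}, with the parametrisation restricted to a smaller disc.

\begin{theorem}[Bi--Zhou]\label{thm:BZ}
For every $\delta>0$ there is $\gamma>0$ with the following property. If $E\in\M$, $x\in\Sigma$, $\sigma_E(B_r(x))\le(1+\gamma)\pi r^2$ and $\int_{B_r(x)}|\mathbf H|^2\dd\sigma_E\le\gamma$, then there is a $\delta$-chart of radius $r/2$ at $x$.
\end{theorem}

We fix a small absolute constant $\delta$, as required in Lemma \ref{lem:straight} and Theorem \ref{thm:reg}, and speak simply of charts. We also fix a corresponding $\gamma$, so small that $c\gamma<1$ for the constant in \eqref{eq:mono}. The next two lemmas are close to results of Rupp and Scharrer \cite{RuSc}. We include the proofs.

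\begin{lemma}\label{lem:charts}
If $E\in\M$, then there is a chart at every point of $\Sigma$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:BZ} it suffices to show that $\theta(x)=1$ for $x\in\Sigma$. A tangent cone at $x$ has density at most $\theta(x)<2$ at each of its points. So it has multiplicity one, and by \ref{F2} it is the boundary of a set. Its link consists of geodesic arcs by \ref{F3}. If $k$ arcs meet at a point, the cone has density $k/2$ there, whence $k\le3$. Moreover $k$ is even, because the cone is a boundary. Thus $k=2$, and by stationarity the link is a disjoint union of great circles. It is therefore a single great circle.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $E_n\in\M(V,W_0)$, with boundaries $\Sigma_n$.
\begin{enumerate}[label=(\alph*)]
\item The areas and diameters are bounded in terms of $V$ and $W_0$. After translations, a subsequence converges.
\item If $E_n\to E$, then $E\in\M(V,W_0)$, the boundaries converge as varifolds, $\A(E_n)\to\A(E)$ and $W(E)\le\liminf W(E_n)$.
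\item If $E_n\to E$, then along a subsequence there is a set $S$ of at most $32\pi/\gamma$ points such that the following holds for large $n$. Each $x\notin\Sigma\cup S$ has a neighbourhood that does not meet $\Sigma_n$. For each $x\in\Sigma\setminus S$ there are points $x_n\to x$ and charts of $\Sigma_n$ at $x_n$ whose radius does not depend on $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\Sigma_n$ is connected, since two disjoint compact pieces would each have energy at least $4\pi$. Rescale and translate so that $\A(E_n)=1$ and $0\in\Sigma_n$. Letting $r\to0$ in \eqref{eq:mono} with $R=1$ bounds the number of disjoint unit balls centred on $\Sigma_n$. This bounds the diameters. Along a subsequence the sets and the varifolds converge. The limit varifold has mass one and energy at most $W_0$, so it has multiplicity one by \ref{F1}. By \ref{F2} it is the varifold of the boundary of the limit set. That set has perimeter one, hence positive volume. So the scaling factors stay between positive constants, and (a) and (b) follow.

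For (c), let $m$ be a weak limit of the measures $|\mathbf H_n|^2\sigma_{E_n}$, and let $S=\{x:m(\{x\})\ge\gamma\}$. If $x\notin S$, then $m(\overline B_{2r}(x))<\gamma$ for small $r$. If also $x\notin\Sigma$, we may assume $\sigma_{E_n}(B_{2r}(x))\to0$. Then \eqref{eq:mono} and $\theta\ge1$ show that $\Sigma_n$ misses $B_r(x)$ for large $n$. If $x\in\Sigma$, there are $x_n\in\Sigma_n$ with $x_n\to x$. Since $\theta(x)=1$, we may assume $\sigma_E(\overline B_r(x))<(1+\gamma)\pi r^2$. Now Theorem \ref{thm:BZ} applies in $B_r(x_n)$ for large $n$.
\end{proof}

\subsection{The first variation}
In a chart we write $e_j=\partial_jf$, $|e_j|=e^w$ and $\nu=e^{-2w}e_1\times e_2$. Up to a locally constant sign, $\nu$ is the outer normal (see Lemma \ref{lem:straight}). This sign does not affect the formulas for $\delta W$ below. With $\mathbf H=H\nu$ and $h_{ij}=\nu\cdot\partial_{ij}f$ we have
\begin{equation}\label{eq:conf}
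\begin{gathered}
\Delta f=e^{2w}H\nu,\qquad \partial_j\nu=-e^{-2w}h_{ij}e_i,\qquad \partial_j\nu\cdot e_j=-e^{2w}H,\\
\partial_j\nu\times e_j=0,\qquad \nu\times e_1=e_2,\qquad \nu\times e_2=-e_1.
\end{gathered}
\end{equation}
For a Lipschitz embedding of class $W^{2,2}$ with metric $g$, the mean curvature is $g^{ij}h_{ij}$. It is linear in $\nabla^2f$ and smooth in $\nabla f$. Let us vary a chart in a direction $\varphi\in W^{2,2}\cap W^{1,\infty}$. The variation of $\nu$ is tangential and $\Delta f$ is normal, so
\[
\delta H=e^{-2w}(\nu\cdot\Delta\varphi+2\partial_j\nu\cdot\partial_j\varphi),\qquad \delta\sqrt{\det g}=e_j\cdot\partial_j\varphi.
\]
For compactly supported $\varphi$ the first variations are therefore
\begin{equation}\label{eq:chartvar}
\delta W_f[\varphi]=\int\tfrac12H\nu\cdot\Delta\varphi+\big(H\partial_j\nu+\tfrac14H^2e_j\big)\cdot\partial_j\varphi\dd y,\qquad \delta\A_f[\varphi]=\int e_j\cdot\partial_j\varphi\dd y.
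\end{equation}
Taking $\varphi=v\circ f$ in the pointwise formulas, we find the derivatives of $W$ and $\A$ along the flow of $v\in C_c^\infty(\R^3;\R^3)$:
\begin{equation}\label{eq:var}
\begin{aligned}
\delta W(E)[v]&=\int\tfrac12H\nu\cdot(P:\nabla^2v)+\big(\tfrac12H^2\nu\otimes\nu+H\nabla_\Sigma\nu+\tfrac14H^2P\big):\nabla v\dd\sigma_E,\\
\delta\A(E)[v]&=\int P:\nabla v\dd\sigma_E.
\end{aligned}
\end{equation}
Here $\nabla_\Sigma\nu\in L^2(\sigma_E)$, because finitely many charts cover $\Sigma$. If $\Sigma$ is smooth, then $\delta W(E)[v]+\lambda\,\delta\A(E)[v]$ is the integral over $\Sigma$ of the right-hand side of \eqref{eq:2} against $v$.

\subsection{Extensions on variable domains}
In this subsection $E\in\M$ and $f$ is a chart of radius $1$. We put $\ell=1/16$ and $C=D_\ell\times(-\ell,\ell)$.

\begin{lemma}\label{lem:straight}
There is a map $F:C\to\R^3$ with $F(y,0)=f(y)$ such that $F$ and $F^{-1}$ are $2$-Lipschitz, $\det\nabla F>0$, $\|\nabla^2F\|_{L^2(C)}\le1$ and $F(C)\cap\Sigma=f(D_\ell)$. After possibly reflecting the coordinates, $E\cap F(C)=F(C\cap\{z<0\})$ up to a null set.
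\end{lemma}
\begin{proof}
We mollify at the scale of the distance to the surface, which is a standard device. Let $\varrho\in C_c^\infty(D_1)$ be radial and non-negative with integral one. Write $k_r(y)=r^{-2}k(y/r)$ for a kernel $k$. For $|y|,|z|<1/2$ set
\[
F(y,z)=(\varrho_r*f)(y)+z\,(\varrho_r*\nu)(y),\qquad r=|z|.
\]
The frame $R=(e_1,e_2,\nu)$ lies within $c\delta$ of $SO(3)$, and $\|\nabla R\|_{L^2}\le c\delta$. By Poincar\'e's inequality its mean oscillation on every disc is at most $c\delta$. So $\varrho_r*R$ lies within $c\delta$ of $SO(3)$ as well.

The entries of $\nabla F-\varrho_r*R$ are composed of $z\nabla(\varrho_r*\nu)$, $r\partial_r(\varrho_r*\nu)$ and $\pm\partial_r(\varrho_r*f)$. The first two are bounded by $c\|\nabla\nu\|_{L^2}$. The third is $\mp(y\varrho)_r*\nabla f$, and it is bounded by the mean oscillation of $\nabla f$ since $\int y\varrho=0$. Hence
\[
\dist(\nabla F,SO(3))\le c\delta.
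\]
For $z\ne0$, every second derivative of $F$ is a sum of convolutions of $\nabla^2f$ or $\nabla\nu$ with kernels $\pm k_r$, where $k\in C_c^\infty(D_1)$. Moreover $\nabla F(\cdot,z)\to R$ in $L^2$ as $z\to0$ from either side. Thus $F\in W^{2,2}$ and $\|\nabla^2F\|_{L^2}\le c\delta$.

The rigidity estimate of \cite{FJM} states that on each ball $\|\nabla F-R_0\|_{L^2}\le c\|\dist(\nabla F,SO(3))\|_{L^2}$ for some rotation $R_0$. So $\nabla F$ has BMO seminorm at most $c\delta$. Let $p,q\in B_{1/8}(0)$. We apply the inequalities of John--Nirenberg and Morrey on the ball of radius $|p-q|$ around their midpoint. This gives a rotation $R_0$ with
\[
|F(p)-F(q)-R_0(p-q)|\le c\delta|p-q|.
\]
So $F$ is bi-Lipschitz on $B_{1/8}(0)\supset C$, with constants $1\pm c\delta$.

If $p\in C$ and $F(p)\in\Sigma$, then $|F(p)-f(0)|<1/10$ for small $\delta$. Hence $F(p)=f(y)$ with $|y|<1/8$, and injectivity gives $p=(y,0)$. Finally, $E$ has no perimeter in the image of either half of $C$, but it has perimeter in $F(C)$. So it fills exactly one of the two halves.
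\end{proof}

The next proposition replaces the solenoidal extension used in \cite{LeRu,MuSc,BrSc}.

\begin{proposition}\label{prop:ext}
There is $\varphi_0\in C_c^\infty(D_\ell;\R^3)$ with $\|\varphi_0\|_{C^2}\le c$ and the following property. For each $\varphi\in C_c^\infty(D_\ell;\R^3)$ there are, for small $|s|$,
\begin{itemize}
\item a smooth function $\kappa(s)$ with $\kappa(0)=0$ and $|\kappa'(0)|\le c\|\varphi\|_{L^1}$,
\item sets $E_s\in\M$ whose boundaries arise from $\Sigma$ on replacing $f$ by $f_s=f+s\varphi+\kappa(s)\varphi_0$,
\item compactly supported solenoidal fields $v_s\in W^{1,2}(\R^3;\R^3)$,
\end{itemize}
such that
\begin{equation}\label{eq:ext}
\partial_s1_{E_s}+\Div(1_{E_s}v_s)=0,\qquad \|\nabla v_s\|_{L^2(\R^3)}\le c\|\nabla\varphi\|_{L^4(D_\ell)}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\zeta_0\in C_c^\infty(D_\ell)$ with $\zeta_0\ge0$ and integral one. Since $R$ has small mean oscillation, the vector $\int\zeta_0\,e_1\times e_2$ has length at least $1/2$. Let $\varphi_0$ be $\zeta_0$ times the unit vector in this direction. Fix $\eta\in C_c^\infty(-\ell,\ell)$ with $\eta=1$ near $0$, and put
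\[
F_{s,\kappa}(y,z)=F(y,z)+\eta(z)\big(s\varphi(y)+\kappa\varphi_0(y)\big).
\]
For small $s$ and $\kappa$ the map $F_{s,\kappa}\circ F^{-1}$, extended by the identity, is a bi-Lipschitz homeomorphism of $\R^3$. The volume of the image of $E$ is a polynomial in $(s,\kappa)$. Its partial derivatives at the origin are $\int\varphi\cdot(e_1\times e_2)$ and $\int\varphi_0\cdot(e_1\times e_2)\ge1/2$. The implicit function theorem yields $\kappa(s)$ such that the image $E_s$ has volume $|E|$. We write $F_s=F_{s,\kappa(s)}$. The energy of $E_s$ depends smoothly on $s$, so $E_s\in\M$ for small $s$.

Let $b_s=\partial_sf_s\cdot(\partial_1f_s\times\partial_2f_s)$. For smooth $g$, Piola's identity gives
\[
\partial_s\big(g(F_s)\det\nabla F_s\big)=\Div\big(g(F_s)\operatorname{adj}(\nabla F_s)\partial_sF_s\big).
\]
Integrating over $C\cap\{z<0\}$ we obtain
\begin{equation}\label{eq:flux}
\frac{\mathrm d}{\mathrm ds}\int_{E_s}g\dd x=\int_{D_\ell}g(f_s)\,b_s\dd y.
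\end{equation}
In particular $\int b_s=0$. For small $s$ we have $\|b_s\|_{L^\infty}+\|\nabla b_s\|_{L^2}\le c\|\nabla\varphi\|_{L^4}$. Bogovski\u{\i}'s operator provides $\alpha_s\in W^{1,4}_0(D_\ell;\R^2)$ with $\Div\alpha_s=b_s$ and $\|\alpha_s\|_{W^{1,4}}\le c\|b_s\|_{L^4}$. We define
\[
\omega_s(y,z)=\big(-\eta'(z)\alpha_s(y),\ \eta(z)b_s(y)\big),\qquad v_s=\frac{\nabla F_s\,\omega_s}{\det\nabla F_s}\circ F_s^{-1},
\]
and extend $v_s$ by zero. The field $\omega_s$ is solenoidal and belongs to $W^{1,2}_0(C)\cap L^\infty(C)$. Therefore
\[
\|\nabla v_s\|_{L^2}\le c\big(\|\nabla\omega_s\|_{L^2}+\|\omega_s\|_{L^\infty}\|\nabla^2F_s\|_{L^2}\big)\le c\|\nabla\varphi\|_{L^4}.
\]
A change of variables shows that $\int v_s\cdot\nabla g=\int_C\omega_s\cdot\nabla(g\circ F_s)=0$, so $v_s$ is solenoidal. In the same way
\[
\int_{E_s}v_s\cdot\nabla g\dd x=\int_{C\cap\{z<0\}}\omega_s\cdot\nabla(g\circ F_s)=\int_{D_\ell}g(f_s)\,b_s\dd y.
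\]
Together with \eqref{eq:flux} this is the transport equation in \eqref{eq:ext}.
\end{proof}

\subsection{Convergence in variable domains}
Let $\V=\{v\in L^6(\R^3;\R^3):\nabla v\in L^2,\ \Div v=0\}$. The space $\T$ of solenoidal fields in $C_c^\infty(\R^3;\R^3)$ is dense in $\V$. We identify sets with their characteristic functions and write
\[
\langle u,v\rangle_E=\int_{\R^3}2\mu_EDu:Dv\dd x,\qquad |v|_E^2=\langle v,v\rangle_E.
\]
Since $2\|Dv\|^2_{L^2}=\|\nabla v\|^2_{L^2}$ on $\V$, the norm $|v|_E$ is equivalent to $\|\nabla v\|_{L^2}$, uniformly in $E$.

A \emph{path} on $[0,T]$ is a pair $(\chi,u)$ with $\chi\in C([0,T];L^1(\R^3;\{0,1\}))$ and $u\in L^2(0,T;\V)$ such that $\partial_t\chi+\Div(\chi u)=0$ in the sense of distributions. Testing with cut-off functions shows that the volume $V=\int\chi$ is constant, and that
\begin{equation}\label{eq:equi}
\Big|\int g\,(\chi(t)-\chi(t'))\dd x\Big|\le cV^{5/6}\|\nabla g\|_{L^\infty}\int_{t'}^t|u|_\chi\dd s,\qquad g\in C_c^1(\R^3).
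\end{equation}

\begin{lemma}\label{lem:path}
Let $(\chi_n,u_n)$ be paths on $[0,T]$ with the same initial set, and let $u_n$ be bounded in $L^2(0,T;\V)$. Along a subsequence, $\chi_n\to\chi$ in $C([0,T];L^1)$ and $u_n\rightharpoonup u$. The limit is a path, and $\int_0^t|u|_\chi^2\le\liminf\int_0^t|u_n|_{\chi_n}^2$ for all $t$.
\end{lemma}
\begin{proof}
By \eqref{eq:equi} the functions $\chi_n$ are tight and weakly equicontinuous in time. So a subsequence converges weakly in $L^2$, uniformly in time, and hence in $C([0,T];W^{-1,2}_{\rm loc})$. It follows that $\chi_nu_n\to\chi u$ in the sense of distributions. The limit solves the transport equation, with $0\le\chi\le1$ and $\int\chi=V$. By the renormalisation theorem of DiPerna and Lions \cite{DL}, $\chi\in C([0,T];L^2)$ and $\chi^2$ solves the same equation. Thus $\int\chi^2=V$, and $\chi$ is a characteristic function. If $t_n\to t$, then $\chi_n(t_n)\rightharpoonup\chi(t)$ with equal $L^2$-norms. This gives the uniform strong convergence, which in turn implies the lower semicontinuity.
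\end{proof}

We define $d(E,E')\in[0,\infty]$ by
\[
d(E,E')^2=\inf\Big\{\int_0^1|u|_\chi^2\dd s:\ (\chi,u)\text{ is a path on $[0,1]$ from $E$ to $E'$}\Big\}.
\]
By Lemma \ref{lem:path} a finite infimum is attained, and $d(E,\cdot)$ is lower semicontinuous with compact sublevel sets in $L^1$. Suppose that two paths with actions $a^2$ and $b^2$ are run on $[0,\tau]$ and $[\tau,1]$. The combined action is $a^2/\tau+b^2/(1-\tau)$, whose infimum is $(a+b)^2$. So $d$ satisfies the triangle inequality.

\subsection{Weak solutions and main theorem}

\begin{definition}\label{def:weak}
A weak solution to \eqref{eq:1}--\eqref{eq:3} is a triple $(E,u,\lambda)$ with $E(t)\in\M$ for all $t\ge0$, $u\in L^2(0,\infty;\V)$ and $\lambda\in L^2_{\rm loc}([0,\infty))$, which has the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The pair $(1_E,u)$ is a path on every interval $[0,T]$, and $E(0)=E^0$.
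\item\label{W2} For almost every $t$,
\[
\langle u(t),v\rangle_{E(t)}+\delta W(E(t))[v]+\lambda(t)\,\delta\A(E(t))[v]=0\qquad\text{for all }v\in\T.
\]
\item\label{W3} In case (A), $\lambda(t)=G'(\A(E(t)))$. In case (B), $\A(E(t))=\A(E^0)$ for all $t$.
\item\label{W4} For all $t$ we have $\E(E(t))+\int_0^t|u|_E^2\dd s\le\E(E^0)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $E^0\in\M$ with $\E(E^0)<8\pi$. In each of the cases (A) and (B) there is a weak solution in the sense of Definition \ref{def:weak}. It has two further properties.
\begin{enumerate}[label=(\roman*)]
\item For almost every $t$ the surface $\Sigma(t)$ is locally of class $W^{2,4}\subset C^{1,1/2}$ outside a set of at most $32\pi/\gamma$ points.
\item There are times $t_j\to\infty$ such that translates of $E(t_j)$ converge to an equilibrium $E_\infty\in\M$. That is, $\delta W(E_\infty)+\lambda_\infty\delta\A(E_\infty)=0$ on $\T$ for some $\lambda_\infty\in\R$.
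\end{enumerate}
\end{theorem}

\begin{remark}[No self-contact]
By Lemma \ref{lem:charts}, $\Sigma(t)$ is an embedded surface with bi-Lipschitz $W^{2,2}$ charts at every time. No assumption on its genus is made.
\end{remark}

\begin{remark}[Scope]
The fluid has no inertia, the spontaneous curvature is zero, and (B) constrains only the total area. We do not prove that the solution is unique or smooth, or that its genus stays constant.
\end{remark}

\section{Membranes under a viscous load}\label{sec:3}

The following notion expresses that the elastic force is controlled by the dissipation.

\begin{definition}\label{def:slope}
A pair $(E,\lambda)\in\M\times\R$ has \emph{slope at most $\Lambda$} if
\[
\Big|\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\big(W(E_s)+\lambda\A(E_s)\big)\Big|\le\Lambda\limsup_{s\to0}\frac{d(E,E_s)}{|s|}
\]
for every family $(E_s)_{|s|<s_0}$ in $\M$ that passes through $E$ at $s=0$, for which $W(E_s)$ and $\A(E_s)$ are differentiable at $0$ and the upper limit is finite.
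\end{definition}

If $\Phi_s$ is the flow of $v\in\T$, then $d(E,\Phi_s(E))\le|s|(|v|_E+o(1))$. So a pair with slope at most $\Lambda$ satisfies
\begin{equation}\label{eq:ambient}
\big|\delta W(E)[v]+\lambda\,\delta\A(E)[v]\big|\le\Lambda|v|_E\qquad\text{for all }v\in\T.
\end{equation}

\subsection{Regularity of the curvature}

\begin{theorem}\label{thm:reg}
Let $(E,\lambda)$ have slope at most $\Lambda$, and let $f$ be a chart of radius $\rho$. With $K=1+\Lambda+|\lambda|$,
\[
\|\nabla^2f\|_{L^4(D_{\rho/128})}+\|H\nu\|_{W^{1,4/3}(D_{\rho/128})}\le c(\rho)K^2.
\]
\end{theorem}
\begin{proof}
A dilation changes $\Lambda$ and $\lambda$ by powers of $\rho$, so we may take $\rho=1$. In the plane we write $\curl\Psi=\partial_1\Psi_2-\partial_2\Psi_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\emph{Step 1: the force.} Let $\varphi\in C_c^\infty(D_\ell;\R^3)$. The family from Proposition \ref{prop:ext} satisfies $d(E,E_s)\le c|s|\|\nabla\varphi\|_{L^4}$. Hence
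\[
\big|(\delta W_f+\lambda\,\delta\A_f)[\varphi+\kappa'(0)\varphi_0]\big|\le c\Lambda\|\nabla\varphi\|_{L^4}.
\]
By \eqref{eq:chartvar} we have $|\delta W_f[\varphi_0]|+|\delta\A_f[\varphi_0]|\le c$ and $|\delta\A_f[\varphi]|\le c\|\nabla\varphi\|_{L^1}$. It follows that $|\delta W_f[\varphi]|\le cK\|\nabla\varphi\|_{L^4}$. By the Hahn--Banach theorem there are $N_1,N_2\in L^{4/3}(D_\ell;\R^3)$ with
\begin{equation}\label{eq:N}
\delta W_f[\varphi]=\int N_j\cdot\partial_j\varphi\dd y,\qquad \|N\|_{L^{4/3}}\le cK.
\end{equation}

\emph{Step 2: conservation laws.} For $\Psi_1,\Psi_2\in C_c^\infty(D_\ell;\R^3)$ let
\[
\langle T,\Psi\rangle=\int\tfrac12H\nu\cdot\partial_j\Psi_j+\big(H\partial_j\nu+\tfrac14H^2e_j\big)\cdot\Psi_j\dd y.
\]
Since $W^{1,4}_0\subset L^\infty$, we have $\|T\|_{W^{-1,4/3}}\le c$. By \eqref{eq:N} the distribution $T-N$ is divergence free. De Rham's theorem and Ne\v cas' inequality on the disc give $L$ with $T-N=\nabla^\perp L$ and $\|L\|_{L^{4/3}}\le cK$. This means that
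\begin{equation}\label{eq:L}
\langle T,\Psi\rangle-\int N_j\cdot\Psi_j\dd y=-\int L\cdot\curl\Psi\dd y.
\end{equation}
We insert $\Psi_j=\zeta e_j$ and $\Psi_j=\zeta\,e_j\times a$, where $\zeta\in C_c^\infty(D_\ell)$ and $a\in\R^3$. To justify this, first replace $f$ by a mollification. No second derivatives of $f$ appear in $\curl\Psi$. All terms converge, since the second derivatives converge in $L^2$ and the first ones boundedly almost everywhere.

By \eqref{eq:conf}, the first choice gives
\[
\langle T,\Psi\rangle=\int\zeta e^{2w}\big(\tfrac12H^2-H^2+\tfrac12H^2\big)\dd y=0,
\]
and the second gives
\[
\langle T,\Psi\rangle=\int\tfrac12H\,a\cdot(e_2\partial_1\zeta-e_1\partial_2\zeta)\dd y.
\]
Put $X_j=L\cdot e_j$ and $Y_j=L\times e_j+\frac12He_j$. Then \eqref{eq:L} becomes
\begin{equation}\label{eq:cons}
\curl X=-N_j\cdot e_j,\qquad \curl Y=-N_j\times e_j.
\end{equation}
For $N=0$ these are Rivi\`ere's laws \cite{Ri}.

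\emph{Step 3: a Cauchy--Riemann system.} As in \cite{BFLPP}, we regard $\R^3$ as the imaginary quaternions, with product $ab=-a\cdot b+a\times b$. Then
\[
Z_j:=X_j+Y_j=e_j\big(\tfrac12H-L\big).
\]
In particular $|H|\le c|Z|$. From $\nu e_1=e_2$ and $\nu e_2=-e_1$ we obtain $JZ=-\nu Z$, where $J(Z_1,Z_2)=(-Z_2,Z_1)$.

Choose $\zeta\in C_c^\infty(D_\ell)$ equal to one on $D_{\ell/2}$, and put $\tilde Z=\zeta Z$. By \eqref{eq:cons},
\[
\|\tilde Z\|_{L^{4/3}(\R^2)}+\|\curl\tilde Z\|_{L^{4/3}(\R^2)}\le cK.
\]
Cutting off the difference between $\nu$ and its mean, we extend $\nu$ from $D_\ell$ to a bounded function $\tilde\nu$ on $\R^2$ with $[\tilde\nu]_{\rm BMO}\le c\|\nabla\tilde\nu\|_{L^2}\le c\delta$. The projection $\Q=\nabla^\perp\Delta^{-1}\curl$ satisfies $\Q J=J(I-\Q)$. Applying it to $J\tilde Z=-\tilde\nu\tilde Z$ and using $J^2=-I$, we arrive at
\begin{equation}\label{eq:CR}
\big(I-J[\Q,\tilde\nu]\big)\tilde Z=(I+J\tilde\nu)\Q\tilde Z.
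\end{equation}
The operator $\Q$ is a matrix of Calder\'on--Zygmund operators. By \cite{CRW} the commutator $[\Q,\tilde\nu]$ has norm at most $c_p[\tilde\nu]_{\rm BMO}$ on $L^p$ for $1<p<\infty$. For small $\delta$ this norm is at most $1/2$ on both $L^{4/3}$ and $L^4$. The right-hand side of \eqref{eq:CR} lies in $L^{4/3}$. By the Hardy--Littlewood--Sobolev inequality it also lies in $L^4$, with norm at most $cK$. The Neumann series represents $\tilde Z$ in $L^{4/3}$ and converges in $L^4$ as well. We conclude that
\[
\|H\|_{L^4(D_{\ell/2})}\le c\|\tilde Z\|_{L^4}\le cK.
\]

\emph{Step 4: conclusion.} The interior estimate for $\Delta f=e^{2w}H\nu$ gives $\|\nabla^2f\|_{L^4(D_{\ell/4})}\le cK$. By \eqref{eq:N},
\[
\tfrac12\Delta(H\nu)=\partial_j\big(H\partial_j\nu+\tfrac14H^2e_j-N_j\big).
\]
The bracket is bounded by $cK^2$ in $L^{4/3}(D_{\ell/4})$. One more interior estimate bounds $H\nu$ in $W^{1,4/3}(D_{\ell/8})$.
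\end{proof}

\subsection{Compactness of the bending force}
We first flatten the test functions near the points where curvature may concentrate.

\begin{lemma}\label{lem:cut}
Let $v\in\T$, and let $S\subset\R^3$ be finite. For small $r$ there is $v_r\in\T$ that is constant on $B_r(x)$ for each $x\in S$, such that for every $E\in\M$
\[
|v-v_r|_E\le c\,r^{3/2},\qquad |\delta\A(E)[v-v_r]|\le c\,r^2,\qquad \lim_{r\to0}\delta W(E)[v-v_r]=0.
\]
The constant depends on $v$ and on the number of points of $S$, but not on $E$.
\end{lemma}
\begin{proof}
It suffices to treat $S=\{0\}$. The field $\Psi(x)=\int_0^1s\,(v(sx)-v(0))\times x\dd s$ has $\curl\Psi=v-v(0)$, and it vanishes to second order at $0$. Take $\zeta\in C_c^\infty(B_2(0))$ equal to one on $B_1(0)$, and set $v_r=v-\curl(\zeta(\cdot/r)\Psi)$. The difference $v-v_r$ is supported in $B_{2r}(0)$. Its first and second derivatives are bounded by $c$ and $c/r$. Since $\sigma_E(B_{2r}(0))\le cr^2$, the first two claims follow. Moreover,
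\[
|\delta W(E)[v-v_r]|\le c\Big(\int_{B_{2r}(0)}H^2\dd\sigma_E\Big)^{1/2}+c\int_{B_{2r}(0)}|\nabla_\Sigma\nu|^2\dd\sigma_E\to0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:force}
Let $E_n\to E$ in $\M(V,W_0)$. Suppose that $(E_n,\lambda_n)$ has slope at most $\Lambda_n$, where $\lambda_n$ and $\Lambda_n$ are bounded. Then
\begin{equation}\label{eq:force}
\delta W(E_n)[v]\to\delta W(E)[v]\qquad\text{for all }v\in\T.
\end{equation}
The surface $\Sigma$ is locally of class $W^{2,4}$ outside a set of at most $32\pi/\gamma$ points. If $\lambda_n\to\lambda$ and $\Lambda_n\to\Lambda$, then \eqref{eq:ambient} holds for $(E,\lambda)$.
\end{theorem}
\begin{proof}
It is enough to prove \eqref{eq:force} along a subsequence of any given subsequence. Let $S$ be the set from Lemma \ref{lem:compact}(c), and let $x\in\Sigma\setminus S$. Theorem \ref{thm:reg} applies to the charts $f_n$ at $x_n$, with a constant independent of $n$. The embedding $W^{1,4/3}\subset L^2$ is compact in two dimensions. So, along a subsequence and on a fixed disc,
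\[
f_n\to f\ \text{in }C^1,\qquad \nabla^2f_n\rightharpoonup\nabla^2f\ \text{in }L^4,\qquad H_n\nu_n\to H\nu\ \text{in }L^2.
\]
The limit $f$ is conformal and bi-Lipschitz, and $H\nu$ is its mean curvature vector by \eqref{eq:conf}. In a fixed small ball around $x$, the measure $\sigma_{E_n}$ is the area measure of $f_n$. Hence $f$ parametrises $\Sigma$ in this ball, which proves the regularity.

Multiply the integrand of $\delta W$ in \eqref{eq:var} by a continuous function supported in this ball, and write the integral in the chart $f_n$. Each term contains the strongly convergent factor $H_n$ and at most one further curvature factor, which converges weakly in $L^2$. The remaining factors converge uniformly. So the localised integrals converge to the corresponding integral for $E$. Near a point outside $\Sigma\cup S$ they vanish for large $n$.

Let $v_r$ be given by Lemma \ref{lem:cut}. The support of $\nabla v_r$ is compact and does not meet $S$. A partition of unity therefore gives $\delta W(E_n)[v_r]\to\delta W(E)[v_r]$. Near $S$ we use the fluid once more. By \eqref{eq:ambient},
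\[
|\delta W(E_n)[v-v_r]|\le c\big(\Lambda_nr^{3/2}+|\lambda_n|r^2\big).
\]
Letting $n\to\infty$ and then $r\to0$ proves \eqref{eq:force}. The last claim follows, since $\delta\A(E_n)[v]\to\delta\A(E)[v]$ and $|v|_{E_n}\to|v|_E$.
\end{proof}

\subsection{The tension}

\begin{lemma}\label{lem:tension}
Let $a_1^3>36\pi V^2$. There is $c=c(V,W_0,a_1)$ such that $|\lambda|\le c(1+\Lambda)$ whenever $E\in\M(V,W_0)$, $\A(E)\ge a_1$ and \eqref{eq:ambient} holds.
\end{lemma}
\begin{proof}
Otherwise there are such triples with $|\lambda_n|\ge n(1+\Lambda_n)$. By Lemma \ref{lem:compact} we may assume that $E_n\to E$, with exceptional set $S$. Then $\A(E)\ge a_1$, so $E$ is not a ball.

Suppose that $\delta\A(E)$ vanishes on $\T$. By de Rham's theorem, $H\nu\,\sigma_E=\nabla p$ for a function $p\in BV_{\rm loc}$ that is locally constant outside $\Sigma$. In the coordinates of Lemma \ref{lem:straight}, $p$ takes one value on each side of $\Sigma$. So $H$ is locally constant, and hence constant, as $\Sigma$ is connected. The equation $\Delta f=H\,e_1\times e_2$ shows that the charts are smooth. By Alexandrov's theorem $E$ is a ball, a contradiction.

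So there is $v\in\T$ with $\delta\A(E)[v]\ne0$. By Lemma \ref{lem:cut} we may take $v$ to be locally constant near $S$. By Lemma \ref{lem:compact}(c), a fixed number of charts covers $\Sigma_n\cap\spt\nabla v$. Hence $\delta W(E_n)[v]$ is bounded. Now \eqref{eq:ambient} gives $|\lambda_n|\le c(1+\Lambda_n)$ for large $n$, contrary to our assumption.
\end{proof}

\section{Construction of an approximate solution}\label{sec:4}

In this section we consider case (A). We set $V=|E^0|$ and $W_0=\E(E^0)<8\pi$.

\subsection{Minimising movements}

\begin{lemma}\label{lem:step}
Let $E'\in\M$ with $|E'|=V$ and $\E(E')\le W_0$, and let $\tau>0$. The functional $\E+d(E',\cdot)^2/(2\tau)$ has a minimiser in $\M$. Every minimiser $E$ belongs to $\M(V,W_0)$. With $\lambda=G'(\A(E))$ the following holds.
\begin{enumerate}[label=(\alph*)]
\item The pair $(E,\lambda)$ has slope at most $d(E',E)/\tau$.
\item If $(\chi,u)$ is an optimal path from $E'$ to $E$, then for $v\in\T$
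\[
\Big|\frac1\tau\int_0^1\langle u,v\rangle_\chi\dd s+\delta W(E)[v]+\lambda\,\delta\A(E)[v]\Big|\le c_v\frac{d(E',E)^2}{\tau}.
\]
The constant $c_v$ depends only on $v$ and $\mu_\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E'$ is a competitor and $G\ge0$, a minimising sequence may be taken in $\M(V,W_0)$ and at bounded distance from $E'$. Lemmas \ref{lem:path} and \ref{lem:compact}(b) give a minimiser.

For any $E_s\in\M$, minimality and the triangle inequality imply
\[
\E(E)-\E(E_s)\le\frac{d(E,E_s)\big(2d(E',E)+d(E,E_s)\big)}{2\tau}.
\]
We divide by $|s|$ and let $s\to0$ from both sides. This proves (a).

For (b), let $\Phi$ be the flow of $v$. The pair
\[
\chi^\varepsilon(s)=\chi(s)\circ\Phi_{\varepsilon s}^{-1},\qquad u^\varepsilon(s)=\varepsilon v+\big(\nabla\Phi_{\varepsilon s}\,u(s)\big)\circ\Phi_{\varepsilon s}^{-1}
\]
is a path from $E'$ to $\Phi_\varepsilon(E)$, because $\Phi$ preserves volume. For $|\varepsilon|\le1$ we have
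\[
\big|(\nabla u^\varepsilon)\circ\Phi_{\varepsilon s}-\nabla u-\varepsilon\nabla v\big|\le c_v\big(|\varepsilon|(|\nabla u|+|u|)+\varepsilon^2\big)1_{\spt v}.
\]
A change of variables and Sobolev's inequality give
\[
d(E',\Phi_\varepsilon(E))^2\le(1+c_v|\varepsilon|)\,d(E',E)^2+2\varepsilon\int_0^1\langle u,v\rangle_\chi\dd s+c_v\varepsilon^2.
\]
For small $\varepsilon$ the set $\Phi_\varepsilon(E)$ belongs to $\M$. We compare it with $E$, divide by $|\varepsilon|$ and let $\varepsilon\to0$ from both sides.
\end{proof}

Fix $h>0$. Starting from $E^0$, let $E^k$ be a minimiser for $E'=E^{k-1}$ and $\tau=h$. On $I_k=((k-1)h,kh]$ we set
\[
E_h=E^k,\qquad \lambda_h=G'(\A(E^k)),\qquad \Lambda_h=d(E^{k-1},E^k)/h.
\]
We rescale an optimal path from $E^{k-1}$ to $E^k$ to the interval $I_k$. Joining these paths gives a path $(\chi_h,u_h)$ on $[0,\infty)$ with
\begin{equation}\label{eq:action}
\chi_h(kh)=1_{E^k},\qquad \int_{I_k}|u_h|^2_{\chi_h}\dd t=\int_{I_k}\Lambda_h^2\dd t.
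\end{equation}
By Lemma \ref{lem:step}, the pair $(E_h(t),\lambda_h(t))$ has slope at most $\Lambda_h(t)$. For $v\in\T$ we also have
\begin{equation}\label{eq:EL}
\Big|\int_{I_k}\langle u_h,v\rangle_{\chi_h}+\delta W(E_h)[v]+\lambda_h\,\delta\A(E_h)[v]\dd t\Big|\le c_vh\int_{I_k}\Lambda_h^2\dd t.
\end{equation}

\subsection{Uniform estimates}
To obtain the correct constant in \ref{W4} we use De Giorgi's interpolation, see \cite[Chapter 3]{AGS}. For $t=(k-1)h+\tau\in I_k$, let $\tilde E_h(t)$ be a minimiser for $E'=E^{k-1}$ and step size $\tau$. Denote the minimum by $m(\tau)$, and put $\tilde\Lambda_h(t)=d(E^{k-1},\tilde E_h(t))/\tau$. Then $m(\tau)\le\E(E^{k-1})$, and so
\begin{equation}\label{eq:close}
d(E^{k-1},\tilde E_h(t))^2\le2hW_0.
\end{equation}
Using $\tilde E_h(t)$ as a competitor for another step size $\tau'$, we find
\[
m(\tau')\le m(\tau)+\Big(\frac1{2\tau'}-\frac1{2\tau}\Big)d(E^{k-1},\tilde E_h(t))^2.
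\]
Hence $m$ is locally Lipschitz on $(0,h]$, and $m'=-\frac12\tilde\Lambda_h^2$ wherever the derivative exists. In particular $\tilde\Lambda_h$ is measurable. We integrate over $(0,h)$, use $m(h)=\E(E^k)+\frac12\int_{I_k}\Lambda_h^2$, and sum over the steps. This yields
\begin{equation}\label{eq:discrete}
\E(E^k)+\frac12\int_0^{kh}\big(\Lambda_h^2+\tilde\Lambda_h^2\big)\dd t\le\E(E^0).
\end{equation}

\section{Construction of a solution}\label{sec:5}

\subsection{The limit system for $h\to0$}
We allow the area energy to vary along the sequence, in order to cover both laws.

\begin{proposition}\label{prop:limit}
Let $h_n\to0$, and let $G_n$ be as in (A) with $W(E^0)+G_n(\A(E^0))\le W_0<8\pi$. Denote the objects of Section \ref{sec:4} for $(h_n,G_n)$ by the index $n$, and assume that
\begin{equation}\label{eq:hyp}
|\lambda_n(t)|\le c\,(1+\Lambda_n(t))\qquad\text{for all $n$ and $t$}.
\end{equation}
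Then, along a subsequence and for all $T$,
\[
\chi_n\to1_E\ \text{in }C([0,T];L^1),\qquad u_n\rightharpoonup u\ \text{in }L^2(0,\infty;\V),\qquad \lambda_n\rightharpoonup\lambda\ \text{in }L^2(0,T).
\]
Moreover $E_n(t)\to E(t)\in\M(V,W_0)$ for all $t$. The limit satisfies \ref{W1}, \ref{W2} and statements (i) and (ii) of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
By \eqref{eq:discrete} and \eqref{eq:action}, $\Lambda_n$ is bounded in $L^2(0,\infty)$ and $u_n$ in $L^2(0,\infty;\V)$. The three convergences and \ref{W1} follow from Lemma \ref{lem:path} and \eqref{eq:hyp}. Since $E_n(t)$ is the value of $\chi_n$ at a time within $h_n$ of $t$, we have $E_n(t)\to E(t)$. By Lemma \ref{lem:compact}, $E(t)\in\M(V,W_0)$.

Put $K_n=1+\Lambda_n$ and $K=\liminf K_n$. By Fatou's lemma $K\in L^2(0,T)$. At each time with $K(t)<\infty$, Theorem \ref{thm:force} applies along a subsequence. This proves (i).

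Fix $v\in\T$, and write $q_n(t)=\delta W(E_n(t))[v]$ and $q(t)=\delta W(E(t))[v]$. We claim that
\begin{equation}\label{eq:q}
q_n\to q\quad\text{in }L^1(0,T).
\end{equation}
By \eqref{eq:ambient} and \eqref{eq:hyp} we have $|q_n|\le cK_n$. Let $n_j(t)$ be the first index $n\ge j$ with $K_n(t)\le K(t)+1$. By Theorem \ref{thm:force}, $q_{n_j(t)}(t)\to q(t)$ for almost every $t$. So $q$ is measurable and $|q|\le cK$. The same theorem shows that $(q_n-q)1_{\{K_n\le M\}}\to0$ pointwise for each fixed $M$. By dominated convergence this also holds in $L^1(0,T)$. The set $\{K_n>M\}\cap(0,T)$ has measure at most $c/M^2$. Its contribution to $\|q_n-q\|_{L^1}$ is therefore at most $c/M$, and \eqref{eq:q} follows.

By Lemma \ref{lem:compact}, $\delta\A(E_n(t))[v]\to\delta\A(E(t))[v]$ pointwise and boundedly. Let $\vartheta\in C_c^\infty(0,\infty)$. We multiply the integral in \eqref{eq:EL} by $\vartheta(kh_n)$ and sum over $k$. The errors add up to $O(h_n)$, and in the limit
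\[
\int_0^\infty\vartheta\,\big(\langle u,v\rangle_E+\delta W(E)[v]+\lambda\,\delta\A(E)[v]\big)\dd t=0.
\]
We apply this to a countable family of fields that is $C^2$-dense among the fields of $\T$ supported in any ball $B_j(0)$, $j\in\mathbb N$. This gives \ref{W2}.

Finally, $\liminf\Lambda_n\in L^2(0,\infty)$. So there are times $t_j\to\infty$ and indices $n_j$ with $\Lambda_{n_j}(t_j)\to0$ and $|E_{n_j}(t_j)\,\triangle\,E(t_j)|\to0$. The numbers $\lambda_{n_j}(t_j)$ are bounded by \eqref{eq:hyp}. Definition \ref{def:slope} is invariant under translations. Hence Lemma \ref{lem:compact}(a) and the last part of Theorem \ref{thm:force}, with $\Lambda=0$, give (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for elastic area}
We take $G_n=G$. By Lemma \ref{lem:compact}(a) and the isoperimetric inequality, the areas stay in a compact subset of $(0,\infty)$. So $\lambda_n$ is bounded and Proposition \ref{prop:limit} applies. The areas converge at every time, which gives \ref{W3}.

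It remains to prove \ref{W4}. By \eqref{eq:close} and \eqref{eq:equi}, the characteristic functions of $\tilde E_n(t)$ converge weakly to that of $E(t)$. All these sets have volume $V$, so $\tilde E_n(t)\to E(t)$. Consequently $G'(\A(\tilde E_n(t)))\to\lambda(t)$. By Lemma \ref{lem:step}(a) and Theorem \ref{thm:force},
\[
\big|\delta W(E(t))[v]+\lambda(t)\,\delta\A(E(t))[v]\big|\le\liminf_{n\to\infty}\tilde\Lambda_n(t)\,|v|_{E(t)}\qquad\text{for all }v\in\T.
\]
In view of \ref{W2} and the density of $\T$ in $\V$, this means that $|u(t)|_{E(t)}\le\liminf\tilde\Lambda_n(t)$ for almost every $t$.

Now fix $t$, and pass to the limit in \eqref{eq:discrete} with $k$ chosen such that $t\in I_k$. The energy is lower semicontinuous by Lemma \ref{lem:compact}(b). The term with $\Lambda_n$ contributes at least $\frac12\int_0^t|u|_E^2$, by \eqref{eq:action} and Lemma \ref{lem:path}. The term with $\tilde\Lambda_n$ contributes at least the same amount, by Fatou's lemma. This proves \ref{W4}.

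\subsection{Proof of Theorem \ref{thm:main} for fixed area}
Let $a_0=\A(E^0)$ and $W_0=W(E^0)$. Since $E^0$ is not a ball, we can fix $a_1<a_0$ with $a_1^3>36\pi V^2$. We consider the area energies
\[
G_j(a)=j\,(a-a_0)^2.
\]
For each $j$ the previous subsection provides a weak solution $(E^{(j)},u^{(j)},\lambda^{(j)})$ for $G_j$, which is a limit of time-discrete solutions. All velocities involved lie in a fixed ball of $L^2(0,\infty;\V)$, on which the weak topology is metrisable. We choose $h_j\le1/j$ such that the discrete solution $(\chi_j,u_j)$ for $(h_j,G_j)$ has two properties:
\begin{itemize}
\item $\chi_j$ is within $1/j$ of $1_{E^{(j)}}$ in $C([0,j];L^1)$;
\item $u_j$ is within $1/j$ of $u^{(j)}$ in the weak metric.
\end{itemize}

By \eqref{eq:discrete} we have $|\A(E_j(t))-a_0|\le(W_0/j)^{1/2}$. For large $j$ all these areas exceed $a_1$, so Lemma \ref{lem:tension} yields \eqref{eq:hyp}. Proposition \ref{prop:limit} now provides a limit $(E,u,\lambda)$ that satisfies \ref{W1}, \ref{W2}, (i) and (ii). By Lemma \ref{lem:compact}(b), $\A(E(t))=a_0$ for all $t$, which is \ref{W3}.

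By the choice of $h_j$, the pairs $(E^{(j)},u^{(j)})$ converge to $(E,u)$ along the same subsequence. They satisfy
\[
W(E^{(j)}(t))+\int_0^t|u^{(j)}|^2_{E^{(j)}}\dd s\le W(E^0).
\]
Lemmas \ref{lem:compact}(b) and \ref{lem:path} give \ref{W4} in the limit. This completes the proof of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:intro}.\qed

\end{document}
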